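# Three-body decay of a degenerate Fermi gas near a Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the probability of finding three atoms close together in a two-component Fermi gas with zero-range interactions. The bound holds in equilibrium for any temperature, polarization and trap shape, with a constant independent of the atom number. It limits the decay rate per atom of the degenerate gas to order $(E_F/\hbar)(k_Fb)^{3.4}$, where $b$ is the range of the inelastic process. Given one numerically established inequality between few-body energies, we obtain the optimal exponent $3.545$ and prove that the three-body contact exists.

A Feshbach resonance can make the elastic interactions in an ultracold gas as strong as quantum mechanics permits. The gas is then useful only if it outlives its own equilibration, and its lifetime is limited by the recombination of three nearby atoms. Dieckmann *et al.* [1] found that a spin mixture of fermionic $^6$Li survives for hundreds of milliseconds, far beyond the expected pairing time. They also noted that a theory of the decay was lacking.

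Petrov [2] calculated the recombination into weakly bound dimers, and Petrov, Salomon and Shlyapnikov [3] traced the slow formation of deep dimers to the Pauli principle. Three resonant fermions have a zero-energy wave function $\psi_3$ of unit angular momentum, homogeneous of degree $s-2$ with $s=1.77272\ldots$ [4]. Suppose that the many-body wave function factorizes at short distance into $\psi_3$ and a square-integrable function of the other coordinates [3,5]. The decay rate per atom is then of order $(E_F/\hbar)(k_Fb)^{2s}$. Werner and Leyronas [6] used this factorization to define the three-body contact, which has since been calculated in the non-degenerate limit [7] and measured in the degenerate gas [8]. For the degenerate gas the factorization has, to our knowledge, remained an assumption. Finite energy does not imply it: the BCS wave function behaves as if $s=1$ [8]. Rigorous work has established stability, first for $N+1$ and $2+2$ atoms [9] and recently for all atom numbers [10].

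In this letter we derive the suppression of three-body decay from the many-body Hamiltonian. No expansion in density or coupling is used, so the result includes the superfluid.

We set $\hbar=m=k_B=1$. The atoms have positions $x_i$, and $r_{ij}$ denotes a distance between opposite spins. The zero-range energy at scattering length $a$ is

$$q_a(\Psi)=\lim_{\eta\to0}\Big[\frac12\int_{\text{all }r_{ij}>\eta}|\nabla\Psi|^2-\Big(\frac1\eta+\frac1a\Big)\sum_{ij}\int|\Psi|^2\delta(r_{ij}-\eta)\Big],\tag{1}$$

where the surface integrals run over the boundary of the first domain. We write $q_0$ for the value at $1/a=0$. The test functions are $u/\prod r_{ij}$, with $u$ Lipschitz, antisymmetric in each spin component, and compactly supported away from coincidences of three atoms.

Near a configuration where some disjoint pairs coincide, write $\Psi=Ju$, with $J$ the product of $1/r_{ij}$ over those pairs. For $\Psi$ supported there, integration by parts gives
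$$q_a=\tfrac12\int J^2|\nabla u|^2-\frac{4\pi}{a}\sum\|A_{ij}\|^2,\qquad A_{ij}=\lim_{r_{ij}\to0} r_{ij}\Psi .$$
The closure of (1), justified below, is the Bethe–Peierls model without a few-body resonance. For a real, bounded, symmetric Lipschitz function $F$, the product rule gives the localization formula [11]

$$q_a(F\Psi)={\rm Re}\,q_a(F^2\Psi,\Psi)+\tfrac12\int|\nabla F|^2|\Psi|^2 .\tag{2}$$

The gas is held by a locally bounded potential $U\ge0$, by hard walls, or by both. Let $K=H+\sum U(x_i)-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow$. Averages $\langle\cdot\rangle$ and probabilities $P$ refer to its Gibbs state at temperature $T$, or to a ground state if $T=0$. We assume a discrete spectrum and finite mean energy and atom number, as in any box or harmonic trap. Let $k>0$ be any wave number with
$$\mu_\uparrow,\ \mu_\downarrow,\ T\le k^2,\qquad 1/a\le k .$$

Let $\Delta_n$ be the lowest energy of $n$ atoms, of any spin composition, at $1/a=0$ in the potential $x^2/2$. The three-body solution gives $\Delta_3=s+5/2=4.2727\ldots$, an isolated level of unit angular momentum [4]. We write $\Delta_{2,2}$ for two atoms of each spin. Finally, let $\mathcal T(z,\epsilon)$ be the number of triples whose squared distances from the point $z$ add up to at most $\epsilon^2$. We prove two statements.

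**(A)** *For every $0<p<2\min(\Delta_3,\Delta_{2,2})$, and in particular for $p=8.4$, there is a constant depending only on $p$ such that*

$$\langle\mathcal T(z,\epsilon)\rangle\le C_p\,(k\epsilon)^p\qquad\text{for all }z\text{ and }k\epsilon\le\tfrac13 .\tag{3}$$

**(B)** *If $\Delta_{2,2}>\Delta_3$, then (3) also holds for $p=2\Delta_3=2s+5$. Moreover, there is a function $0\le c_3(z)\le Ck^{2s+5}$ such that*

$$\lim_{\epsilon\to0}\epsilon^{-2s-5}\Big\langle\sum_{\uparrow\uparrow\downarrow}v\Big(\frac{x_i-z}\epsilon,\frac{x_j-z}\epsilon,\frac{x_l-z}\epsilon\Big)\Big\rangle=c_3(z)\int v\,|\psi_3|^2\tag{4}$$

*for every bounded, compactly supported, rotation-invariant $v$ that is symmetric in its first two arguments. The same holds with the spins exchanged.*

Up to normalization, $c_3$ is the density of the three-body contact. The hypothesis of (B) is our only numerical input. The published value is $\Delta_{2,2}=5.009$ [6,12], whereas we can prove only $\Delta_{2,2}\ge4.21$.

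The proof has three parts. We first derive inequalities for atoms in vacuum. We then show that a cluster can be cut out of the surrounding gas at a controlled cost. Finally we apply weighted estimates of Agmon's type [11], descending from large clusters to triples. The positive constants $C$ and $c$ never depend on the state, the trap, $z$ or $\epsilon$.

We begin with a comparison to two atoms. Let $\gamma_\sigma$ be the one-body density matrices of a normalized test function. Regard the kernel of $\alpha_\sigma=\gamma_\sigma^{1/2}$ as a wave function of two distinguishable atoms, with zero-range energy $e_a$. Then

$$q_a(\Psi)\ge\tfrac12\big[e_a(\alpha_\uparrow)+e_a(\alpha_\downarrow)\big].\tag{5}$$

The right side resembles Müller's functional, and the interpolation below is in the spirit of Lieb's concavity theorem [13].

Fermionic annihilation operators obey $\|a_\sigma(f)\|=\|f\|$. Hence $\|a_\uparrow(f)a_\downarrow(g)\Psi\|$ is bounded both by $\|\gamma_\uparrow^{1/2}f\|\|g\|$ and by $\|f\|\|\gamma_\downarrow^{1/2}g\|$. With $G_\sigma=\gamma_\sigma+\eta$, the vector $a_\uparrow(G_\uparrow^{\bar\zeta}f)a_\downarrow(G_\downarrow^{-\bar\zeta}f)\Psi$ is analytic and bounded in the strip $|{\rm Re}\,\zeta|\le1/4$. On both edges its norm is at most $\|G_\uparrow^{1/4}f\|\|G_\downarrow^{1/4}f\|$. The three-lines theorem and $\eta\to0$ give

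$$\|a_\uparrow(f)a_\downarrow(f)\Psi\|^2\le\langle f,\alpha_\uparrow f\rangle\langle f,\alpha_\downarrow f\rangle\le\tfrac12\sum_\sigma\langle f,\alpha_\sigma f\rangle^2 .\tag{6}$$

To pass to zero range, we may assume that $u$ in the local form $\Psi=Ju$ is smooth and independent of the relative coordinates of the coinciding pairs. Freezing $u$ in thin tubes and smoothing it changes $q_a$ arbitrarily little, because $J^2$ is locally integrable. The free Hamiltonian then acts as $H_0\Psi=\Phi+4\pi\sum A_{ij}\delta^3(x_i-x_j)$, with $\Phi\in L^2$ and $\langle\Psi,\Phi\rangle=q_0(\Psi)$.

Put $\Psi_t=e^{-tH_0}\Psi$ and $f_x=e^{t\nabla^2/2}\delta_x$. Let $Y_t=\sum\|e^{-tH'}A_{ij}\|^2$, where $H'$ is the free Hamiltonian of the pair's center and the other atoms. Heat flow of the relative coordinate for a time $2t$ turns $1/r$ into $(2\pi t)^{-1/2}$ at the origin. The remainder $\Psi-A_{ij}/r_{ij}$ vanishes near contact and contributes only $O(e^{-c/t})$ there. Therefore

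$$\langle\Psi_t,H_0\Psi_t\rangle=q_0(\Psi)+\frac{4\pi Y_t}{\sqrt{2\pi t}}+o(1),\qquad \int\|a_\uparrow(f_x)a_\downarrow(f_x)\Psi_t\|^2dx=\frac{Y_t}{2\pi t}+O(1).\tag{7}$$

In the second relation, the extra smoothing of the pair's center changes $Y_t$ by $O(t)$, since $A_{ij}$ has a square-integrable gradient in that coordinate.

Choose $4\pi/g_t=(2\pi t)^{-1/2}-1/a$. The first quantity in (7) minus $g_t$ times the second tends to $q_a(\Psi)$. By (6), this difference is at least the right side of (5), evaluated for $\Psi_t$ and for the two-body operator $H_0-g_t\int|f_x\otimes f_x\rangle\langle f_x\otimes f_x|\,dx$. At total momentum $\mathbf P$ its interaction has rank one. The denominator of its resolvent at energy $-\lambda$ is
$$\frac1{g_t}-\int\frac{d^3\kappa}{(2\pi)^3}\frac{e^{-2t(\kappa^2+\mathbf P^2/4)}}{\kappa^2+\mathbf P^2/4+\lambda}\ \longrightarrow\ \frac{\sqrt{\lambda+\mathbf P^2/4}-1/a}{4\pi},$$
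and it increases with $|\mathbf P|$. These operators are thus uniformly bounded below and converge in the strong resolvent sense to the zero-range one [14]. The square roots of the density matrices converge in Hilbert–Schmidt norm, since $\|\sqrt\gamma-\sqrt{\gamma'}\|_2^2\le\|\gamma-\gamma'\|_1$. Lower semicontinuity proves (5).

It follows that $q_0\ge0$ and $q_a\ge-N/2a^2$, a stability bound due to Goto [10]. Since $q_a$ is affine in $1/a$,

$$q_a\ge(1-\delta)q_0-N/(2\delta a^2)\qquad(0<\delta<1),\tag{8}$$

while $q_a\ge q_0$ for $a<0$. On the smooth functions used above, $q_0$ is the form of a symmetric operator, so it is closable. By (8), all the $q_a$ have the same closed domain.

Equation (5) also bounds the trapped energies. The two-body operator $h_2$ at resonance in the trap has lowest levels $2$ and $3$ [15]. Since $\|\alpha_\sigma\|_2^2=N_\sigma$, we get $\Delta_n\ge n$.

For four atoms we improve this with the Pauli principle. Let $\chi=\varphi\otimes\varphi$, with normalized $\varphi\propto e^{-3x^2/4}$. It overlaps only the levels $2+2j$. The relative $s$-wave eigenfunctions are $\mathsf H_{2j}(\rho)e^{-\rho^2/2}/\rho$, with $\rho=|x-y|/\sqrt2$ and $\mathsf H$ the Hermite polynomials. Gaussian integration gives the first two weights
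$$w_0=\frac{6912}{3125\pi}=0.70405\ldots,\qquad w_1=(0.06+0.18)\,w_0 .$$
The two terms of $w_1$ come from exciting the center of mass and the relative motion. Thus
$$\langle\chi,(h_2-2.6)^{-1}\chi\rangle\le-\frac{w_0}{0.6}+\frac{w_1}{1.4}+\frac{1-w_0-w_1}{3.4}<-1.015 .$$
The operator $h_2-2.6$ has one negative eigenvalue, and $0.99\times1.015>1$. Hence $h_2+0.99|\chi\rangle\langle\chi|\ge2.6$. Because $0\le\langle\varphi,\alpha_\sigma\varphi\rangle\le1$, each spin component contributes at least $\frac12\max(2N_\sigma,\,2.6N_\sigma-0.99)$. This yields

$$\Delta_{2,2}\ge4.21,\qquad\Delta_{3,1},\ \Delta_{4,0}>4.4,\qquad\Delta_n\ge5\quad(n\ge5).\tag{9}$$

Only $\Delta_{2,2}$ can therefore compete with $\Delta_3$.

Next we need a local exclusion principle, of the kind used for another point-interaction model by Frank and Seiringer [16]. Put $u_\sigma=|x-y|\alpha_\sigma(x,y)$ and
$$\tau(x)=\tfrac12\sum_\sigma\int|\nabla_xu_\sigma|^2\,|x-y|^{-2}\,dy .$$
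The local form of (1) and Eq. (5) give $\int\tau\le q_0(\Psi)$.

Fix $y$ and a ball $B$ of radius $\ell$, and let $J=1/|x-y|$. The weight $J^2$ belongs to the Muckenhoupt class $A_2$, uniformly in $y$. The weighted Poincaré inequality [17] therefore provides a number $\lambda$ with $\int_B|\alpha_\sigma-\lambda J|^2\le C\ell^2\int_BJ^2|\nabla_xu_\sigma|^2$. Also $\int_BJ^2\le C|B|^{-1}(\int_BJ)^2$. The triangle inequality gives
$$\int_B|\alpha_\sigma|^2dx\le C\ell^2\int_BJ^2|\nabla_xu_\sigma|^2dx+\frac C{|B|}\Big|\int_B\alpha_\sigma\,dx\Big|^2 .$$
Integrating over $y$ and using $0\le\alpha_\sigma\le1$, we find that the mean number of atoms in $B$ obeys

$$N_B\le C\ell^2\int_B\tau+C .\tag{10}$$

For atoms confined to a ball of radius $r$, this has two consequences:

$$N\le\delta\,q_0+C_\delta(1+r)^3,\qquad \ln{\rm Tr}\,e^{-\theta q_0}\le C(1+r/\sqrt\theta)^3 .\tag{11}$$

The first follows by covering with small balls. For the second, where the trace is over Fock space, scale to $\theta=1$. The form domain of the relative two-body motion consists of $H^1$ functions plus multiples of $e^{-|x|}/|x|$ [14], so it embeds in $H^{1/4}$. Equation (5) then gives $q_0+N\ge c\sum|p_i|^{1/2}$, with $p_i$ the momenta. Together with the first inequality, $q_0\ge c\sum|p_i|^{1/2}-C(1+r)^3$. The min-max principle reduces the claim to free fermions with this dispersion. For them, Jensen's inequality bounds the logarithm of the trace by $Cr^3\int e^{-c|p|^{1/2}}d^3p$.

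We now convert (10) into a bound on correlations. Consider the closed dyadic cubes $Q$, with centers $z_Q$ and sides $\ell_Q$. Let $r_n(z)$ be the distance from $z$ to the $n$th nearest atom, or infinity if there is none. It has Lipschitz constant one in $z$ and in the configuration. Call $Q$ *crowded* if $r_M(z_Q)\le2\ell_Q$. For a sufficiently large universal $M$,

$$q_0\ge W:=\sum_{Q\ \rm crowded}\ell_Q^{-2}.\tag{12}$$

This is an analogue of the nearest-neighbor inequalities for free fermions [18].

To prove it, take a test function, and let $W_L$ be the part of $W$ with $\ell_Q\le L$. Only finitely many such cubes are crowded anywhere on the support. For each, let an angle $\vartheta_Q$ rise linearly from $0$ to $\pi/2$ as $r_M(z_Q)/\ell_Q$ goes from $3/2$ to $2$, and be constant otherwise. For a subset $\mathcal S$ of these cubes put
$$\chi_{\mathcal S}=\prod_{Q\in\mathcal S}\cos\vartheta_Q\prod_{Q\notin\mathcal S}\sin\vartheta_Q .$$
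Then $\sum\chi_{\mathcal S}^2=1$ and $\sum|\nabla\chi_{\mathcal S}|^2=\sum|\nabla\vartheta_Q|^2\le\pi^2W_L$.

In the state $\chi_{\mathcal S}\Psi$, each ball $B(z_Q,2\ell_Q)$ with $Q\in\mathcal S$ holds at least $M$ atoms. Select disjoint balls among them, from the smallest upward. Every ball meets a selected one that is no larger, and a selected ball meets boundedly many balls of each equal or larger size. The selected balls thus carry a fixed fraction of $\sum_{\mathcal S}\ell_Q^{-2}$. For large $M$, Eq. (10) gives $q_0(\chi_{\mathcal S}\Psi)\ge cM\|\chi_{\mathcal S}\Psi\|^2\sum_{\mathcal S}\ell_Q^{-2}$.

The parent of a crowded cube has $\vartheta=0$, because $2+\sqrt3/2<3$. Hence $\sum\ell_Q^{-2}\cos^2\vartheta_Q\ge W_{L/2}/32$. Summing over $\mathcal S$ with (2) yields $q_0\ge cMW_{L/2}/32-\pi^2W_L/2$. We let $L\to\infty$ and fix $M$ large. Fatou's lemma extends (12) to the closed domain.

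We now return to the gas, and choose units and origin such that $k=1$ and $z=0$. Call a multiplier $F$ *separating* if, on its support, the atoms are divided into inner and outer ones by a locally constant rule that does not depend on their labels, and no inner atom coincides with an outer one. Then $F\Psi$ is a vector in the product of two Fock spaces, with no contact singularity between the factors. Since (1) is local, $K$ splits into an inner and an outer part, first on test functions and then by closure. Applying (2) to the eigenstates and averaging gives

$$\tfrac12\langle|\nabla F|^2\rangle=K_{\rm in}(F)+D(F).\tag{13}$$

Here $K_{\rm in}(F)$ is the mean inner energy of $F\Psi$. The quantity $D(F)$ is the mean outer energy minus the mean of $K_\Psi\|F\Psi\|^2$, where $K_\Psi$ is the eigenvalue. We write $I(F)$ for the mean of $q_0$ on the inner factor.

At $T=0$ the variational principle gives $D\ge0$. At $T>0$ we use the argument behind the energy–entropy inequality [19]. Suppose the inner atoms lie in a ball of radius $r$. Let $e_j$ be the eigenvectors of $q_0$ in that ball, with eigenvalues $\varepsilon_j$. Let $L_j\Psi$ be the component of $F\Psi$ along $e_j$, which is a state of the outer atoms. Then $\sum L_j^\dagger L_j=F^2$ and $\|L_j\|\le\|F\|_\infty$. In terms of the eigenvalues $K_m$ and Gibbs weights $\pi_m$,
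$$D=\sum_{j,m,m'}\pi_m|\langle m'|L_j|m\rangle|^2(K_{m'}-K_m).$$
The inequality $x\ge-e^{-x}$ implies $\pi_m(K_{m'}-K_m)\ge-T(y_j\pi_m+e^{-y_j}\pi_{m'})$ for any $y_j$. We take $y_j=S+\theta\varepsilon_j+\ln{\rm Tr}\,e^{-\theta q_0}$ with $S,\theta>0$. Using (11) and $T\le1$,

$$D(F)\ge-\theta I(F)-\big[S+C(1+r/\sqrt\theta)^3\big]\langle F^2\rangle-e^{-S}\|F\|_\infty^2 .\tag{14}$$

With (8), (11) and $U\ge0$, Eq. (13) becomes, for any $0<\delta<1$,

$$\tfrac12\langle|\nabla F|^2\rangle\ge(1-\delta)I(F)-\big[S+C_\delta(1+r)^3\big]\langle F^2\rangle-e^{-S}\|F\|_\infty^2 .\tag{15}$$

The main difficulty at finite density is that a cluster need not be surrounded by empty space. We therefore construct a cut that avoids the atoms. The outcome will be that, for *every* bounded symmetric Lipschitz $F$ and every $n\ge16M$,

$$\tfrac12\langle|\nabla F|^2\rangle\ge c_0\,n\,\langle F^2r_n^{-2}\,\mathbf 1_{r_n\le1}\rangle-(S+C)\langle F^2\rangle-e^{-S}\|F\|_\infty^2 ,\tag{16}$$

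with $c_0$ and $C$ independent of $n$.

Surround each cube $Q$ by $M$ concentric spheres of radii $\ell_Q[1+(j-\frac12)/M]$, for $j=1,\ldots,M$. Let $d_j$ be the distance from the $j$th sphere to the nearest atom, in units of $\ell_Q/8M$ and capped at $4$. If $Q$ is not crowded, some $d_j$ equals $4$. Form the vector with components
$$(3-\max_jd_j)_+,\quad(d_1-1)_+,\ \ldots,\ (d_M-1)_+ .$$
Its length is at least one. Normalizing it gives a partition $\sum_{j=0}^M\chi_{Q,j}^2=1$ with $\sum_j|\nabla\chi_{Q,j}|^2\le C\ell_Q^{-2}$. An outcome $j\ge1$ guarantees that the $j$th sphere stays away from all atoms. The outcome $0$ guarantees that $Q$ is crowded.

Fix a radius $r$, and apply these partitions to the unit cubes that meet the sphere $|x|=r$. After an outcome $j\ge1$, keep the open ball bounded by the $j$th sphere, which contains $Q$. After an outcome $0$, repeat the procedure for those children of $Q$ that meet $|x|=r$. Let $\chi_\omega$ be the product of the factors along a complete history $\omega$. The kept balls cover $|x|=r$, so their union with $B(0,r)$ has no atom on its boundary. Taking the atoms in this union as inner ones makes $\chi_\omega F$ separating, with all inner atoms in $B(0,r+3)$.

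A visited cube is either a unit cube or the child of a crowded one. The localization errors of successive partitions add, weighted by the preceding factors. Hence both $\sum_\omega|\nabla\chi_\omega|^2$ and the number $|\omega|$ of visited cubes are at most
$$C(1+r)^2+C{\sum}'\ell_Q^{-2},$$
where the sum runs over crowded cubes with $\ell_Q\le1$ that meet $|x|=r$.

We apply (15) to each $\chi_\omega F$, with $\delta=1/2$ and with $S$ replaced by $S+|\omega|\ln(M+1)$. The last terms of (15) can then be summed, because $\sum_\omega(M+1)^{-|\omega|}\le1$. To keep the partition finite, we stop at a smallest side and discard unfinished histories, which only lowers the left side. Their weight tends to zero almost everywhere as that side shrinks. The limit is justified because $\langle W\rangle<\infty$ by (12).

By (12) for the inner atoms, every crowded cube with $\ell_Q\le1$ and $|z_Q|<r-2$ contributes a gain $\ell_Q^{-2}/2$. Its cost $C\ell_Q^{-2}$ arises only if $|r-|z_Q||\le1$. We average over $r>0$ with the density $e^{-r/L}/L$. The gain then has probability $e^{-(|z_Q|+2)/L}$, and the cost at most $(2/L)e^{(1-|z_Q|)/L}$. For a large fixed $L$, the net gain is at least
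$$\tfrac14\sum_{Q\ {\rm crowded},\ \ell_Q\le1}e^{-|z_Q|/L}\ell_Q^{-2},$$
and the polynomial terms in $r$ average to a constant.

If $r_n\le1$, cover $B(0,r_n)$ by eight dyadic cubes with side at most $\min(1,2r_n)$. Subdivide crowded cubes until none is left. If $m$ subdivisions occur, there are at most $8+8m$ final cubes, each with fewer than $M$ atoms. Thus $m\ge n/16M$, and the net gain is at least $c_0n/r_n^2$. This proves (16).

Large clusters are now easy to exclude. For $\epsilon\le1/3$ put $\lambda=\ln(1/\epsilon)$ and $\beta=\sqrt{c_0n}$. Use (16) with $F=[\min(1,\max(r_n,\epsilon))]^{-\beta}$ and $S=2\beta\lambda$. For $Y=\langle F^2r_n^{-2}\mathbf 1_{r_n\le1}\rangle$ it gives
$$\tfrac12\beta^2Y\le(2\beta\lambda+C)\langle F^2\rangle+1 .$$
For $n$ above a universal threshold, $2\beta\lambda+C\le\beta^2\lambda/4$. Splitting at $r_n=\lambda^{-1/2}$ shows that $\langle F^2\rangle\le Y/\lambda+\lambda^\beta$. Hence $Y\le2\lambda^{\beta+1}$, and

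$$P(r_n\le\epsilon)\le2(\epsilon^2\lambda)^{\beta+1}\le2\epsilon^{\sqrt{c_0n}} .\tag{17}$$

For smaller clusters we use the separability of the resonant problem [4,5]. For $n\ge3$ atoms write $R^2=\sum x_i^2$, $t=\ln R$ and $\Psi=R^{1-3n/2}\phi(t,\Omega)$, with $\Omega$ the hyperangles. Radial differentiation preserves the $1/r_{ij}$ singularities, so the subtraction in (1) affects only the angular part:

$$q_a=\tfrac12\int\big[\|\partial_t\phi\|^2+\Lambda_{R/a}(\phi)\big]dt .\tag{18}$$

The angular form $\Lambda_x$ is affine and nonincreasing in $x$, and $\Lambda_0\ge0$ because $q_0\ge0$. Adding the trap at resonance gives a radial oscillator with ground energy $1+\sqrt{\inf\Lambda_0}$. Therefore $\Lambda_0\ge\nu_n^2$ with $\nu_n=\Delta_n-1$, that is, $q_0\ge\nu_n^2/2R^2$. Stability, applied to product functions in (18), shows that $\Lambda_1$ is bounded below. Consequently $\Lambda_x\ge(1-x)\Lambda_0-Cx$ for $0\le x\le1$.

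Let $2<\bar p\le2\Delta_n$, and suppose that $P(r_{n+1}\le\epsilon)\le C_p\epsilon^p$ for all $p<\bar p$. We show the same for $r_n$. Let $R$ now refer to the $n$ atoms nearest the origin, and put $d=\min(r_{n+1},1)$ and $R_\epsilon=\max(R,\epsilon)$. The hypothesis gives $\langle d^{-p}\rangle\le C_p$ for $p<\bar p$. Fix a smooth cutoff $h$ that equals one below $1/4$ and zero above $1/2$. For $2<p<\bar p$ set

$$F=R_\epsilon^{-\beta}\,h(R_\epsilon/d),\qquad 2\beta+2=p .\tag{19}$$

This multiplier is Lipschitz and separates the $n$ nearest atoms. Since $R_\epsilon$ and $d$ are comparable wherever $h$ varies,
$$|\nabla F|^2\le\beta^2F^2R^{-2}\mathbf 1_{R>\epsilon}+Cd^{-p}.$$
Equation (15) with $S=2\beta\ln(1/\epsilon)$ gives
$$\big[(1-\delta)\nu_n^2-\beta^2\big]\langle F^2R^{-2}\rangle\le C(1+S)\langle F^2\rangle+C .$$
The bracket is positive for small $\delta$. Where $R^2\le c/(1+S)$, the first term on the right is absorbed on the left. Elsewhere it is at most $C(1+S)^{\beta+1}$. Thus
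$$P(R\le\epsilon)\le P(d<4\epsilon)+C\epsilon^p(1+S)^{\beta+1}.$$
The logarithm is absorbed by lowering $p$ slightly, and $R\le\sqrt n\,r_n$ completes the step.

We start from (17) at a sufficiently large $n$ and descend in finitely many steps. For each $n\ge3$ this gives $P(r_n\le\epsilon)\le C_{p,n}\epsilon^p$ whenever $p<2\inf_{m\ge n}\Delta_m$. The number of triples obeys

$$\langle\mathcal T\rangle\le P(R\le\epsilon)+\sum_{n\ge4}n^3P(r_n\le\epsilon),\tag{20}$$

where $R$ refers, from here on, to the three nearest atoms. Equation (17) controls the tail of the sum. With (9), this proves (A).

Now assume $\Delta_{2,2}>\Delta_3$, and write $\nu=\nu_3$. The sum in (20) is then $O(\epsilon^{2\Delta_3+\kappa})$ for some $0<\kappa<1/2$, and $\langle d^{-2\Delta_3}\rangle\le C$. To reach the optimal exponent we must remove the logarithm, which we do one scale at a time.

Let $G$ separate the three nearest atoms, be supported in $R\le2\rho$ with $\rho\le1$, and obey $|G|+\rho|\nabla G|\le C\rho^{-\nu}$. Statement (A) with $p=2\nu+1$ gives $\langle G^2\rangle\le C\rho$ and $\langle|\nabla G|^2\rangle\le C/\rho$. Take $S=(2\nu+1)\ln(2/\rho)$. Then (15) gives $I(G)\le C/\rho$, and (14) with $\theta=\rho^2$ gives

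$$D(G)\ge-C\rho\ln(2/\rho).\tag{21}$$

Take $F$ from (19) with $\beta=\nu$. Choose a smooth partition $\sum_m\zeta_m(R)^2=1$ at the scales $\rho=2^m\epsilon$, $m\ge0$, whose first member covers $R\le\epsilon$. Functions of the inner coordinates commute with the outer energy, so $D(F)=\sum_mD(\zeta_mF)$. By (21), $D(F)\ge-C$. Equation (18) gives $2K_{\rm in}(F)\ge\langle F^2(\nu^2R^{-2}-CR^{-1})\rangle$. In (13) the leading terms now cancel for $R>\epsilon$, leaving
$$\nu^2\langle F^2R^{-2}\mathbf 1_{R\le\epsilon}\rangle\le C\langle F^2R^{-1}\rangle+C\langle d^{-2\Delta_3}\rangle+C .$$
The right side is bounded by (A), since $F^2/R\le R^{1-2\Delta_3}$. Hence $P(R\le\epsilon)\le C\epsilon^{2\Delta_3}$, and (20) proves the first part of (B).

It remains to prove (4). Restrict to configurations in which the three nearest atoms have spins $\uparrow\uparrow\downarrow$, and write $h(R/d)\Psi=R^{s-2}w(t)$. We regard $w(t)$ as a vector in the variables $\Omega$, the outer coordinates, and the eigenstate label with its Gibbs weight. Let $m(t)=\|w(t)\|^2$. Let $\Pi$ project on the lowest eigenspace of $\Lambda_0$, which is spanned by the angular parts of the three functions $\psi_3$. This level is isolated, so $\Lambda_0\ge\nu^2+c(1-\Pi)$.

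Fix a smooth, compactly supported real $f$ with $\int f^2=1$, and define $\bar m(u)=\int f(t-u)^2m(t)\,dt$. The bound just proved shows that $\bar m$ and $\bar m'$ stay bounded as $u\to-\infty$. Apply (13) to $G=f(t-u)R^{-\nu}h(R/d)$, restricted to the chosen spin composition. Up to errors $O(e^{\kappa u})$,
$$\langle|\nabla G|^2\rangle=\int(f'-\nu f)^2m\,dt,$$
$$2K_{\rm in}(G)\ge\int\big[f'^2m+ff'm'+f^2\big(\|w'\|^2+\nu^2m+c\|(1-\Pi)w\|^2\big)\big]dt .$$
Equation (21) bounds $D(G)$. Subtracting, and integrating by parts, we obtain

$$\bar m''+2\nu\bar m'\ge2\int f(t-u)^2\big[\|w'\|^2+c\|(1-\Pi)w\|^2\big]dt-Ce^{\kappa u}.\tag{22}$$

The function $\bar m'+2\nu\bar m+Ce^{\kappa u}/\kappa$ is therefore monotone and bounded, so it converges as $u\to-\infty$. Since $\bar m$ is bounded,
$$\bar m(u)=\int_{-\infty}^ue^{-2\nu(u-t)}(\bar m'+2\nu\bar m)(t)\,dt,$$
and $\bar m$ converges as well. Integrating (22) shows that $\|w'\|^2$ and $\|(1-\Pi)w\|^2$ are integrable at $-\infty$. The first fact implies that $m(t)$ itself converges, and we call its limit $c_3$. The second allows us to replace $w$ by $\Pi w$ in (4). At fixed $R$, a rotation-invariant $v$ acts as a number on the irreducible range of $\Pi$. Configurations with a fourth atom within $O(\epsilon)$ contribute only $O(\epsilon^{2\Delta_3+\kappa})$. Dominated convergence now gives (4), which completes the proof of (B).

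To obtain the decay rate, we represent recombination in the usual way [3,6] as a perturbation that acts on close triples. We take an absorbing potential of strength at most $g\hbar^2/mb^2$ on triples of diameter at most $b$, and work to first order in it. Such a triple is counted by $\mathcal T(z,3b)$ for every $z$ within $b$ of one of its atoms. In a cubic box of volume $V\ge b^3$, and for $kb\le1/9$, integration of (3) over $z$ bounds the total rate by

$$\Gamma\le C_p\,g\,\frac{\hbar}{m}\,Vk^5\,(kb)^{p-5}.\tag{23}$$

In the degenerate resonant gas, $k$ is at most of order $k_F$. For the balanced ground state at $1/a=0$ in a large box this is immediate, because the energy lies between zero and that of the ideal gas, which gives $-\mu N\le E-\mu N\le-c\mu^{5/2}V$. Statement (A) then yields
$$\Gamma/N\le Cg\,(E_F/\hbar)\,(k_Fb)^{3.4}.$$

Statement (B) raises the exponent to $2s=3.545$. For a rotation-invariant absorbing profile, integration of (4) over $z$ also shows that $\Gamma/b^{2s}$ converges as $b\to0$. For each spin composition, the limit is the three-body contact times a number that depends only on the profile. This is the relation of Ref. [6], to first order in the absorption. No larger exponent is possible in (3). In a harmonic trap at resonance and $T>0$, the three-atom ground state has positive weight and alone contributes a multiple of $\epsilon^{2s+5}$.

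The constants have not been evaluated. We therefore show that the zero-temperature coefficient measured in Ref. [8] stays bounded as the system grows, but we obtain neither its value nor a lower bound. Weakly bound dimers count as part of the equilibrium gas. Their formation after a field ramp is not described, nor is the narrow resonance seen in Ref. [1].

In conclusion, the Pauli suppression of three-body decay persists in the resonant Fermi gas for any number of atoms and down to zero temperature. The exponent is at least $3.4$ without numerical input. Given the published four-body energy, it is $3.545$ and the three-body contact exists. At the density $3\times10^{13}\,{\rm cm}^{-3}$ of Ref. [1], and with $b=1.7$ nm, the suppression factor $(k_Fb)^{3.4}$ is about $10^{-6}$. The wide separation observed between the decay time and the expected pairing time is thus a consequence of the zero-range Hamiltonian in the limit $k_Fb\to0$.

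---

[1] K. Dieckmann, C. A. Stan, S. Gupta, Z. Hadzibabic, C. H. Schunck, and W. Ketterle, Phys. Rev. Lett. **89**, 203201 (2002).

[2] D. S. Petrov, Phys. Rev. A **67**, 010703 (2003).

[3] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[4] V. Efimov, Nucl. Phys. A **210**, 157 (1973); F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006); Phys. Rev. A **74**, 053604 (2006).

[5] S. Tan, cond-mat/0412764.

[6] F. Werner and X. Leyronas, arXiv:2211.09765.

[7] X. Leyronas and F. Werner, arXiv:2608.15324.

[8] C. Heintze, M. Gałka, K. Oi, D. Blume, P. Naidon, S. Endo, S. Jochim, F. Werner, and P. Lunt, arXiv:2612.31312.

[9] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017); Math. Phys. Anal. Geom. **21**, 19 (2018).

[10] Y. Goto, arXiv:2612.22150.

[11] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

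[12] K. M. Daily and D. Blume, arXiv:1006.0769; see also arXiv:1405.3744. The center-of-mass energy $3/2$ must be added to the relative energies given there.

[13] A. M. K. Müller, Phys. Lett. A **105**, 446 (1984); E. H. Lieb, Adv. Math. **11**, 267 (1973).

[14] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988).

[15] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[16] R. L. Frank and R. Seiringer, arXiv:1112.5617; see also D. Lundholm and J. P. Solovej, arXiv:1301.3436.

[17] E. B. Fabes, C. E. Kenig, and R. P. Serapioni, Commun. Partial Differ. Equ. **7**, 77 (1982).

[18] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986); E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988).

[19] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); G. L. Sewell, Commun. Math. Phys. **55**, 53 (1977).
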